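\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Li}{\mathfrak{i}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Complete post-Lie algebra structures]{NIL-affine actions and complete post-Lie
algebra structures: an elementary proof}
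\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 17B30, 17D25, 22E25}

\begin{abstract}
We give a short proof of the theorem of Burde, Dekimpe and Vercammen which describes
simply transitive NIL-affine actions of nilpotent Lie groups by complete post-Lie algebra
structures. No algebraic groups are used. One direction follows from a Fitting
decomposition on the abelianization, and the other from Engel's theorem and connectedness.
We also include a direct proof that $\Ln$ is solvable whenever $\Lg$ is nilpotent and
$(\Lg,\Ln)$ carries a post-Lie algebra structure.
\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{MIL} asked if every simply connected solvable Lie group can act simply
transitively on a vector space by affine maps. Benoist \cite{BEN} found a nilpotent
counterexample. This led to the study of NIL-affine actions, in which the vector space is
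replaced by a simply connected nilpotent Lie group $N$. Burde, Dekimpe and Vercammen
\cite{BDV} connected these actions with the post-Lie algebras of Vallette \cite{VAL}.
Their main theorem (Theorem 2.15 of the published version) says that a simply connected
nilpotent Lie group $G$ has a simply transitive NIL-affine action on $N$ exactly when the
two Lie algebras are related by a post-Lie algebra structure with nilpotent left
multiplications.

The proof in \cite{BDV} is a translation of a criterion of Burde, Dekimpe and Deschamps
\cite[Theorem 3.1]{BDD}, and the work lies in that criterion. It is proved by splitting
the algebraic closure of $G$ in $\Aff(N)$ into a unipotent group and a torus. One needs
a fixed point theorem for algebraic actions of tori on $\R^n$ and the connectedness of
stabilizers of polynomial actions, both from \cite{BED}, as well as a bound for the
dimension of the unipotent radical. Two inductions over subgroups of codimension one then
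finish the argument. Der\'e and Origlia have extended the theory to solvable $G$ in
\cite{DO1,DO2,DO3}, building on \cite{BDD}. In \cite{DO3} they show by elementary means
that a simply transitive action yields a post-Lie algebra structure, but this argument
does not give the nilpotency of the left multiplications. They also prove the converse
direction for complex unipotent groups, using that orbits of such groups are Zariski closed.

We prove the theorem, and with it the criterion of \cite{BDD}, from linear algebra and the
basic facts on Lie groups. The point is to use quotients of $N$ instead of subgroups. The
action on a quotient is in general not free, so we study transitivity alone. The nilpotency
of the left multiplications can then be read off from the vector space $N/[N,N]$. In the
other direction we divide by a central line whose translations commute with $G$. Freeness
comes at the end, because $N$ is simply connected.

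Several ingredients are known. For abelian $N$, the unipotence of simply transitive
nilpotent groups is due to Scheuneman \cite{SCH}; see \cite[Corollary 7.8]{BAU} for
transitive groups. We take the idea of applying the Fitting decomposition to nilpotent groups
of affine maps from Fried, Goldman and Hirsch \cite{FGH}. It is also used, for abelian $N$, in
\cite[Lemma 2.5]{AYZ}. Lemma \ref{lift} is classical, and so is the passage from open orbits
to a simply transitive action, which can be found in \cite[Theorem 3.1]{DO3}. Our
contribution is the observation that the two quotients reduce the whole theorem to these
elementary arguments.

Section $2$ fixes the notation and section $3$ contains the proof. Section $4$, which is not
needed for the theorem, treats the structure result singled out in the abstract of \cite{BDV}.

\section{Post-Lie algebra structures and NIL-affine actions}

All vector spaces are finite-dimensional, and they are real except in section $4$.
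As in \cite{BDV}, a pair $(\Lg,\Ln)$ consists of two Lie algebras $\Lg=(V,[\, ,])$ and
$\Ln=(V,\{\, ,\})$ on one vector space $V$.

\begin{defi}
A bilinear product $x\cdot y=L(x)y$ on $V$ is a {\it post-Lie algebra structure} on
$(\Lg,\Ln)$ if, for all $x,y,z\in V$,
\begin{align}
[x,y] & = \{x,y\}+x\cdot y-y\cdot x, \label{p1}\\
[x,y]\cdot z & = x\cdot (y\cdot z)-y\cdot (x\cdot z), \label{p2}\\
x\cdot \{y,z\} & = \{x\cdot y,z\}+\{y,x\cdot z\}. \label{p3}
\end{align}
It is {\it complete} if $L(x)$ is nilpotent for every $x\in V$.
\end{defi}

The semidirect product $\Ln\rtimes\Der(\Ln)$ has the bracket
\[
[(x,D),(x',D')]=(\{x,x'\}+Dx'-D'x,[D,D']).
\]
It gives the following reformulation, noted in \cite{BDV}, which holds over any field.

\begin{lem}\label{dict}
A bilinear product is a post-Lie algebra structure on $(\Lg,\Ln)$ if and only if
$x\mapsto (x,L(x))$ is a homomorphism $\Lg\ra\Ln\rtimes\Der(\Ln)$.
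\end{lem}

\begin{proof}
Identity \eqref{p3} means $L(x)\in\Der(\Ln)$. Identities \eqref{p1} and \eqref{p2} are the
two components of the equation $([x,y],L([x,y]))=[(x,L(x)),(y,L(y))]$.
\end{proof}

Now let $N$ be a connected, simply connected nilpotent Lie group with Lie algebra $\Ln$.
We identify $\Aut(N)$ with $\Aut(\Ln)$. The Lie algebra of $\Aff(N)=N\rtimes\Aut(N)$ is
$\Ln\rtimes\Der(\Ln)$. Let $G$ be a connected Lie group, of any dimension, with Lie algebra
$\Lg$. A {\it NIL-affine action} of $G$ on $N$ is given by a homomorphism of Lie groups
$\rho=(s,\al)\colon G\ra\Aff(N)$. We write
\[
{}^g n=s(g)\,\al(g)(n),\qquad d\rho(x)=(t(x),D(x)).
\]
Thus $s(g)={}^g1$ is the orbit map of $1\in N$, and $t\colon\Lg\ra\Ln$ is its differential
at the identity. We use two standard facts.

\medskip
\noindent{\it Orbits.} If $t$ is surjective, then the orbit of $1$ is open. If the action is
transitive, then $s$ induces a diffeomorphism $G/G_1\ra N$, where the stabilizer $G_1$ has
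Lie algebra $\ker t$. This holds for every smooth action.

\medskip
\noindent{\it Quotients.} For an ideal $\Li$ of $\Ln$, the subgroup $\exp(\Li)$ is closed and
normal, and $N/\exp(\Li)$ is the simply connected Lie group with Lie algebra $\Ln/\Li$.
If all $D(x)$ preserve $\Li$, then so do all $\al(g)$, because $G$ is connected. The action then
descends to a NIL-affine action on $N/\exp(\Li)$, whose differential consists of the maps
induced by $t$ and $D$.

\section{Transitivity and completeness}

Recall the {\it Fitting decomposition} $E=E_0\oplus E_1$ of a vector space $E$ under an
endomorphism $A$. Here $E_0=\ker A^m$ and $E_1=\im A^m$ for any $m\ge\dim E$.

\begin{lem}\label{lift}
A derivation $D$ of a nilpotent Lie algebra $\Ln$ is nilpotent if it induces a nilpotent map
on $\Ln/\{\Ln,\Ln\}$.
\end{lem}

\begin{proof}
Put $\Ln^1=\Ln$ and $\Ln^{i+1}=\{\Ln,\Ln^i\}$, and let $\Ln=\Ln_0\oplus\Ln_1$ be the Fitting
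decomposition under $D$. By assumption $\Ln_1\subseteq\Ln^2$, so $\Ln=\Ln_0+\Ln^2$.
By the Leibniz rule $\Ln_0$ is a subalgebra. Hence $\Ln=\Ln_0+\Ln^i$ implies
$\Ln^2\subseteq\Ln_0+\Ln^{i+1}$, and so $\Ln=\Ln_0+\Ln^{i+1}$. For large $i$ this gives
$\Ln=\Ln_0$.
\end{proof}

In the next two propositions a connected Lie group $G$ acts NIL-affinely on $N$, with the
notation of section $2$.

\begin{prop}\label{nil}
If $\Lg$ is nilpotent and the action is transitive, then every $D(x)$ is nilpotent.
\end{prop}

\begin{proof}
The action on $N/\exp(\{\Ln,\Ln\})$ is again transitive. By lemma \ref{lift} we may therefore
assume that $N=\R^n$. Identify $\R^n$ with the hyperplane $H=\R^n\times\{1\}$ of $E=\R^{n+1}$.
The affine action on $H$ extends to a linear action on $E$, with differential
\[
A(x)=\begin{pmatrix} D(x) & t(x)\\ 0 & 0\end{pmatrix}.
\]
Fix $x\in\Lg$, and let $E=E_0\oplus E_1$ be the Fitting decomposition under $A(x)$.
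For $y\in\Lg$ put $y_0=y$ and $y_{i+1}=[x,y_i]$. Then
\[
A(x)^mA(y)=\sum_{i=0}^m\binom{m}{i}A(y_i)A(x)^{m-i}.
\]
Since $y_i=0$ for large $i$, the right side vanishes on $E_0$ for large $m$. So $E_0$ is
invariant under all $A(y)$, and hence under $G$.

As $E_1\subseteq\im A(x)\subseteq\R^n\times\{0\}$, its complement $E_0$ meets $H$.
But $H$ is a single orbit, so $E_0$ contains $H$. Since $H$ spans $E$, we get $E_0=E$.
Thus $A(x)$ is nilpotent, and so is $D(x)$.
\end{proof}

\begin{prop}\label{trans}
If $t$ is surjective and every $D(x)$ is nilpotent, then the action is transitive.
\end{prop}

\begin{proof}
We use induction on $\dim N$, the case $\dim N=0$ being trivial. The center of $\Ln$ is
nonzero and invariant under the Lie algebra $D(\Lg)$ of nilpotent operators. By Engel's
theorem it contains a vector $z\neq 0$ with $D(\Lg)z=0$. Since $G$ is connected, every $\al(g)$
fixes the central subgroup $C=\exp(\R z)$ pointwise. Therefore
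\[
{}^g c=s(g)\,c\qquad\text{for all } g\in G,\ c\in C.
\]
So the orbit of each $c\in C$ is a right translate of the open orbit $s(G)$, and is open.

The action on $N/C$ satisfies the same hypotheses, so it is transitive by induction. This says
that every orbit in $N$ meets $C$. Hence all orbits are open. As $N$ is connected, there is
only one.
\end{proof}

We can now prove the theorem of \cite{BDV}.

\begin{thm}\label{main}
For connected, simply connected nilpotent Lie groups $G$ and $N$ with Lie algebras $\Lg$ and
$\Ln$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $G$ has a simply transitive NIL-affine action on $N$.
\item[(b)] The vector space of $\Ln$ carries a Lie algebra $\Lg'$ isomorphic to $\Lg$ and a
complete post-Lie algebra structure on $(\Lg',\Ln)$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (a). Then $s\colon G\ra N$ is a diffeomorphism, so $t$ is bijective. Define $\Lg'$ by
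transporting the bracket of $\Lg$ along $t$, and put $L=D\circ t^{-1}$. The homomorphism
$d\rho\circ t^{-1}$ sends $x\in\Lg'$ to $(x,L(x))$. By lemma \ref{dict} it defines a post-Lie
algebra structure on $(\Lg',\Ln)$, which is complete by proposition \ref{nil}.

Assume (b), and identify $\Lg$ with $\Lg'$. Since $G$ is simply connected, the homomorphism
$x\mapsto(x,L(x))$ of lemma \ref{dict} integrates to a NIL-affine action with $t={\rm id}$ and
$D=L$. This action is transitive by proposition \ref{trans}. The stabilizer $G_1$ is discrete
because $\ker t=0$, so $G\ra G/G_1\simeq N$ is a covering. As $G$ is connected and $N$ is
simply connected, $G_1$ is trivial.
\end{proof}

\begin{rem}
The proof applies to each action separately. It shows that a given NIL-affine action of $G$
on $N$ is simply transitive if and only if $t$ is bijective and all $D(x)$ are nilpotent.
This is \cite[Theorem 3.1]{BDD}.
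\end{rem}

\begin{rem}
The proof of proposition \ref{nil} only uses that $y\mapsto[x,y]$ is nilpotent for the chosen
$x$. So for any connected group acting transitively, $D(x)$ is nilpotent for all $x$ in the
nilradical of $\Lg$. For other $x$ this can fail. The maps $(u,v)\mapsto(e^au+b,v+a)$ with
$a,b\in\R$ form a simply transitive solvable subgroup of $\Aff(\R^2)$ whose linear part is not
unipotent.
\end{rem}

\section{A structure result for nilpotent $\Lg$}

In this section the ground field is any field of characteristic $0$. The proposition below is
deduced in \cite{BDV} from Goto's theorem that a sum of two nilpotent subalgebras is solvable
\cite{GOT}. We only need the following estimate. It is also due to Goto, and we prove it by
counting simple roots.

\begin{lem}\label{half}
Let $\Ls\neq 0$ be a semisimple Lie algebra over an algebraically closed field, and let $\La$ be
a nilpotent subalgebra. Then $2\dim\La<\dim\Ls$.
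\end{lem}

\begin{proof}
Being solvable, $\La$ lies in a Borel subalgebra $\Lh\oplus\Lu$. Here $\Lh$ is a Cartan
subalgebra and $\Lu$ has a basis of positive root vectors $e_\be$. Write $y_\be$ for the
$e_\be$-coordinate of $y\in\Lu$, and extend the roots to $\Lh\oplus\Lu$ by zero on $\Lu$.
For a simple root $\be$ the $e_\be$-coordinate vanishes on $[\Lu,\Lu]$, so that
\[
(\ad(x)^my)_\be=\be(x)^my_\be\qquad\text{for } x\in\Lh\oplus\Lu,\ y\in\Lu .
\]
Let $r$ be the number of simple roots which do not vanish on $\La$. Since $\La$ is nilpotent,
the formula gives $y_\be=0$ for each of these roots and all $y\in\La\cap\Lu$. Hence
$\dim(\La\cap\Lu)\le\dim\Lu-r$. The simple roots form a basis of $\Lh^*$, so
$\dim\La/(\La\cap\Lu)\le r$. Adding up, we find $\dim\La\le\dim\Lu<\frac12\dim\Ls$.
\end{proof}

\begin{prop}
If $\Lg$ is nilpotent and $(\Lg,\Ln)$ carries a post-Lie algebra structure, then $\Ln$ is
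solvable.
\end{prop}

\begin{proof}
After extending scalars we may assume that the field is algebraically closed. Put
$\Ls=\Ln/\rad(\Ln)$. The maps $(x,D)\mapsto D$ and $(x,D)\mapsto\ad(x)+D$ are homomorphisms
$\Ln\rtimes\Der(\Ln)\ra\Der(\Ln)$, where $\ad$ refers to $\Ln$. So by lemma \ref{dict} both
$L$ and $\ad+L$ are homomorphisms $\Lg\ra\Der(\Ln)$. Derivations preserve the radical, so we
obtain two homomorphisms $\Lg\ra\Der(\Ls)=\ad(\Ls)\simeq\Ls$. Their difference is the
projection $V\ra\Ls$. Hence $\Ls$ is the sum of their images, which are nilpotent subalgebras.
By lemma \ref{half} this forces $\Ls=0$.
\end{proof}

\end{document}
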